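\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sign problem of symmetry-protected topological states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The symmetry-protected sign problem was introduced by Ellison, Kato, Liu and Hsieh in \cite{EKLH}, where it was established in dimension one. We settle it in dimensions two and three for all group cohomology phases with finite abelian symmetry. In a basis which diagonalizes the symmetry, a shallow symmetric circuit can make the wave function non-negative if and only if the cohomology class is trivial. The obstruction is already present in local reduced density matrices, and it gives an optimal linear lower bound for the circuit depth. In higher dimensions we obtain the same result for classes which are non-zero on a torus or on the product of a three-dimensional lens space with a torus.
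\end{abstract}

\section{Introduction}

A Hamiltonian whose off-diagonal entries are non-positive in a product basis is called stoquastic. It has a ground state with non-negative amplitudes, and it can be studied by Monte Carlo methods without a sign problem. In \cite{H}, Hastings studied how much quantum structure a non-negative wave function can have, and proved that the double semion phase has no stoquastic commuting Hamiltonian. Smith, Golan and Ringel \cite{SGR} found further obstructions for Hamiltonians in terms of topological spins. (Sign-free sampling of non-stoquastic Hamiltonians is a different matter, see \cite{Sh}.) For symmetry-protected topological (SPT) phases, Ellison, Kato, Liu and Hsieh \cite{EKLH} formulated a version of the problem which involves only the wave function. They say that a state has a {\it symmetry-protected sign problem} if no finite-depth circuit of symmetric gates makes it non-negative. Our aim is to decide which SPT states have this property.

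We use the group cohomology states of \cite{CGLW}. Let $M$ be a closed connected oriented Riemannian manifold of dimension $d\geq 1$, with a smooth triangulation whose vertices are ordered. Let $G$ be a finite abelian group. Each vertex $v$ carries a Hilbert space $\mathcal H_v=\C[G]\otimes\mathcal A_v$ with a unitary representation $R_v$ of $G$. Here $G$ acts on $\C[G]$ by translation, and the {\it ancilla} $\mathcal A_v$ is any finite-dimensional representation with a chosen invariant unit vector $\xi_v$. Write $\e(t)=\exp(2\pi i t)$. For a $(d+1)$-cocycle $\omega$ on $G$ with values in $\R/\Z$ and for $\varphi\in C^0(M;G)$, set
\begin{equation}\label{eqn:S}
S_\omega(\varphi):=\sum_{[v_0,\ldots,v_d]}\pm\,\omega(\varphi_{v_0},\varphi_{v_1}-\varphi_{v_0},\ldots,\varphi_{v_d}-\varphi_{v_{d-1}}),
\end{equation}
where the sign is the orientation of the simplex. The {\it SPT state} $\psi_\omega$ is the unit vector proportional to $\sum_\varphi \e(S_\omega(\varphi))\,|\varphi\rangle\otimes\bigotimes_v\xi_v$.

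A {\it symmetric gate} is a unitary which commutes with $\bigotimes_vR_v(g)$ for all $g\in G$. A {\it symmetric circuit} is a product of layers, each consisting of symmetric gates with disjoint supports. Its {\it range} is the sum, over all layers, of the largest diameter of a gate in the layer. A {\it symmetry basis} is a tensor product of orthonormal bases of the $\mathcal H_v$ in which all $R_v(g)$ are diagonal. For $Y\subset M$, let $\rho_Y(\Psi)$ be the reduced density matrix of $\Psi$ on the vertices in $Y$. If $\Psi$ has non-negative amplitudes, then all entries of $\rho_Y(\Psi)$ are non-negative.

The symmetry-protected sign problem in the symmetry basis was proved in \cite{EKLH} for one-dimensional SPT states such as the cluster state. The higher-dimensional case, beginning with the Levin--Gu state \cite{LG}, was left open there. Later work related signs to measurement-induced entanglement \cite{LYZSH}, and treated certain phases whose symmetry includes complex conjugation \cite{MT}. Our main result answers the question in all physical dimensions.

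\begin{theorem}\label{thm:main1}
Assume $d\leq 3$ and let $Y\subset M$ be a non-empty open set. There is $r_0>0$, depending only on $M$ and $Y$, with the following property. Suppose that $[\omega]\neq0$ in $H^{d+1}(G;\R/\Z)$, that the triangulation has mesh at most $r_0$, and that $U$ is a symmetric circuit of range at most $r_0$. Then in every symmetry basis, $\rho_Y(U\psi_\omega)$ has an entry which is not a non-negative real number. In particular, $U\psi_\omega$ is not a multiple of a non-negative vector.
\end{theorem}

\noindent
No translation invariance is assumed, and $r_0$ does not depend on $G$ or on the ancillas. It follows that $U\psi_\omega$ is not the unique ground state of any Hamiltonian which is stoquastic in a symmetry basis. Some condition on the basis is needed, since the cluster state becomes non-negative after Hadamard gates on one sublattice.

Theorem \ref{thm:main1} also determines the circuit depth required to remove the signs.

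\begin{corollary}\label{cor:depth}
Let $d\leq3$. Consider the periodic cubic lattice of side $L$ with its standard triangulation, and symmetric gates supported on unit cubes. With ancillas allowed, the least depth of a circuit which makes $\psi_\omega$ non-negative in a symmetry basis is $O(1)$ if $[\omega]=0$, and is $\Theta(L)$ otherwise.
\end{corollary}

The restriction $d\leq 3$ enters only through the homology of $G$. For $g\in G$, let $[g]\in H_1(G;\Z)$ be its class, and let $\ell(g)\in H_3(G;\Z)$ be the image of a generator of $H_3(\langle g\rangle;\Z)$. They are represented by a circle and by a lens space. Products of homology classes will be Pontryagin products.

\begin{theorem}\label{thm:main2}
The conclusion of Theorem \ref{thm:main1} holds in every dimension $d$, provided $[\omega]$ is non-zero on a class of one of the forms
\begin{equation}\label{eqn:classes}
[g_0][g_1]\cdots[g_d]\qquad\text{or}\qquad \ell(g_0)[g_1]\cdots[g_{d-2}]\quad(d\geq2).
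\end{equation}
\end{theorem}

\noindent
Theorem \ref{thm:main2} follows from Propositions \ref{prop:normal}, \ref{prop:caseI} and \ref{prop:caseII}. It implies Theorem \ref{thm:main1}, because for $d\leq3$ the classes \eqref{eqn:classes} generate $H_{d+1}(G;\Z)$ (Theorem \ref{thm:homology}). For $d\geq4$ they do not generate in general, and we do not decide the remaining classes. The first example is $H^5(\Z_n;\R/\Z)$. We also treat only circuits, as in \cite{EKLH}, and not evolutions with tails.

Positivity is used exactly once. It shows that the charge inside a region can be read from the basis configuration near its boundary. We deduce that symmetry fluxes can be created by operators which are diagonal away from the flux cores. Two such operators commute where they cross, and this is incompatible with the statistics of the fluxes. The use of flux statistics to detect SPT phases is due to Levin and Gu \cite{LG}, and the reduction to two dimensions by threading further fluxes follows Wang and Levin \cite{WL}.

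Section \ref{sec:prelim} fixes conventions and reduces $\omega$ to two normal forms. In Section \ref{sec:gauge} we couple the states to background gauge fields. Section \ref{sec:positive} derives the consequences of non-negativity, and Section \ref{sec:obstruction} shows that they fail for both normal forms. The appendix contains the homology computation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Cochains on $M$ are simplicial, products of cochains are cup products, and $\int$ is evaluation on the fundamental cycle. Thus $\int\delta x=0$. We write $B^h$ for the closed unit ball in $\R^h$ and $\T^h$ for the $h$-torus.

Let $r$ be an upper bound for the mesh and for the range of $U$. The word {\it near} means ``within distance $Cr$'', where $C$ depends only on $M$ and $Y$ and may increase from one statement to the next. The proofs use finitely many compact subsets of $Y$, which are chosen independently of all other data. We take $r$ so small that no point is near two of these sets when they are disjoint. This determines $r_0$.

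Fix a symmetry basis. An operator is {\it diagonal at $v$} if it commutes with all diagonal operators on $\mathcal H_v$. Two operators commute if, at every vertex, one of them acts trivially or both are diagonal.

\subsection{Change of the symmetry group}

Let $|+\rangle\in\C[G]$ be the normalized sum of the group elements.

\begin{lemma}\label{lem:change}
Let $f:G'\to G$ be a homomorphism of finite abelian groups, and let $\omega'$ be cohomologous to $f^*\omega$. Add a copy of $\C[G']$ at every vertex. Regard $\mathcal H_v$ as an ancilla for $G'$, with invariant vector $|+\rangle\otimes\xi_v$. Then
\[
U\psi_\omega\otimes\bigotimes_v|+\rangle=U'\psi_{\omega'}
\]
for a $G'$-symmetric circuit $U'$ of range at most $Cr$.
\end{lemma}

\begin{proof}
Put $\nu(h_0,\ldots,h_{d+1})=\omega(h_1-h_0,\ldots,h_{d+1}-h_d)$. The summand in \eqref{eqn:S} is $\nu(0,\varphi_{v_0},\ldots,\varphi_{v_d})$, and the coboundary of $\nu(0,\cdot)$ is $\nu$. Stokes' formula on $M\times[0,1]$ therefore expresses $S_\omega(\varphi)-S_\omega(f\varphi')$ as a signed sum of the terms
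\[
\nu(f\varphi'_{v_0},\ldots,f\varphi'_{v_i},\varphi_{v_i},\ldots,\varphi_{v_d}).
\]
If $f^*\omega-\omega'=\delta\eta$, then $S_\omega(f\varphi')-S_{\omega'}(\varphi')$ is a signed sum of the terms $\eta(\varphi'_{v_1}-\varphi'_{v_0},\ldots,\varphi'_{v_d}-\varphi'_{v_{d-1}})$. All these terms are $G'$-invariant. Hence $\e(S_\omega(\varphi)-S_{\omega'}(\varphi'))$ is a product of commuting symmetric gates, one for each $d$-simplex. It maps $\psi_{\omega'}$ to $\psi_\omega\otimes\bigotimes_v|+\rangle$.

Choose a maximal $r$-separated subset of $M$. Color it with a bounded number of colors so that points of the same color are more than $5r$ apart. Assign each gate to a point within $r$ of its first vertex, and merge the gates assigned to the same point. This gives a bounded number of layers of gates of diameter at most $4r$. Composing with $U$ gives $U'$.
\end{proof}

The characters of $G'$ form a symmetry basis of $\C[G']$ which contains $|+\rangle$. So the operation in Lemma \ref{lem:change} preserves non-negativity of $\rho_Y$, and we may replace $(G,\omega)$ by $(G',\omega')$.

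We regard the coordinates of a product of cyclic groups as $1$-cocycles. For a coordinate $a_0$ with values in $\Z_n$, let $\beta_0=\delta\hat a_0/n$, where $\hat a_0$ is the lift to $\{0,\ldots,n-1\}$. For a set $I$ of indices, $a_I$ is the product of the $a_i$, $i\in I$, in increasing order.

\begin{proposition}\label{prop:normal}
It suffices to prove Theorem \ref{thm:main2} in the following two cases.

{\rm (I)} $p=d-1$, $G=\Z_m\times\Z_m^{p}\times\Z_m$ with coordinates $(a_0,a_1,\ldots,a_p,c)$, and
\[
\omega=\frac km\,a_0\,c\,a_1\cdots a_p,\qquad k\not\equiv0\pmod m.
\]

{\rm (II)} $p=d-2$, $G=\Z_n\times\Z_m^{p}$ with coordinates $(a_0,a_1,\ldots,a_p)$, $n^2\mid m$, and
\[
\omega=\frac1n\,a_0\,\beta_0\sum_{\substack{j\geq0,\ I\subset\{1,\ldots,p\}\\ 2j+|I|=p}}k_I\,\beta_0^{\,j}\,a_I,
\]
where $k_I\in\Z$ and $k:=k_{\{1,\ldots,p\}}\not\equiv0\pmod n$.
\end{proposition}

\begin{proof}
We may use coefficients in $\Q/\Z$. In the periodic chain complexes of cyclic groups (see \cite{Br}), the projection $\Z_{m'}\to\Z_m$ acts in degree $q$ as multiplication by $(m'/m)^{\lfloor q/2\rfloor}$. The part in degrees $0$ and $1$ is the chain complex of $\Z$. Taking tensor products and dualizing, we get
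\begin{equation}\label{eqn:colim}
\varinjlim_m H^*(\Z_n\times\Z_m^s;\Q/\Z)\cong H^*(\Z_n\times\Z^s;\Q/\Z).
\end{equation}

The elements $g_i$ in \eqref{eqn:classes} define a homomorphism to $G$ from $\Z^{d+1}$ in the first case. In the second case they define one from $\Z_n\times\Z^{d-2}$, where $n$ is the order of $g_0$. The group $H^{2j+1}(\Z_n;\Q/\Z)$ is generated by $a_0\beta_0^j/n$, and the groups of positive even degree vanish. By the K\"unneth formula, the pullback of $[\omega]$ has the form displayed in (I) or (II). The condition on $k$ says that $[\omega]$ is non-zero on the given class. By \eqref{eqn:colim}, the same equality of classes holds when $\Z$ is replaced by $\Z_m$ with $m$ sufficiently divisible. Now apply Lemma \ref{lem:change}.
\end{proof}

From now on $(G,\omega)$ is of type (I) or (II).

\section{Background gauge fields}\label{sec:gauge}

\subsection{Twisted states}

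Let $g_0,\ldots,g_p\in G$ be the generators dual to $a_0,\ldots,a_p$. For $\lambda\in C^0(M;\Z)$, define the diagonal unitary
\[
R_i(\lambda):=\bigotimes_vR_v(\lambda_vg_i).
\]
A {\it background} is a tuple $\bA=(A_0,\ldots,A_p)$ of integral $1$-cochains, which need not be closed. We write $\bA+\sigma^{(i)}$ for the background obtained by adding $\sigma$ to $A_i$.

For each gate $u$ of $U$, choose a base vertex in its support. Join it to every vertex $v$ of the support by an edge path $P_v$ which stays near the base vertex. Conjugate $u$ by $\bigotimes_vR_v\big(\sum_iA_i(P_v)g_i\big)$, and let $U_\bA$ be the resulting circuit. Since the gates are symmetric,
\begin{equation}\label{eqn:Ucov}
R_i(\lambda)\,U_\bA\,R_i(\lambda)^*=U_{\bA+(\delta\lambda)^{(i)}}.
\end{equation}

Next we twist the phase $S_\omega$. Let $\varphi^i$ be the $a_i$-coordinate of $\varphi$, and put $b_i=\delta\varphi^i-A_i\in C^1(M;\Z_m)$ for $i\geq1$. In case (I), let $\chi$ be the $c$-coordinate of $\varphi$ and define
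\begin{equation}\label{eqn:XiI}
\Gamma:=k\,b_1\cdots b_p,\qquad
\Xi_\bA(\varphi):=\frac1m\int(\varphi^0\,\delta\chi+A_0\,\chi)\,\Gamma.
\end{equation}
In case (II), let $\alpha$ be the lift of $\delta\varphi^0-A_0\in C^1(M;\Z_n)$ with values in $\{0,\ldots,n-1\}$, and put $\beta=\delta(\alpha+A_0)/n$. If $\hat\varphi^0$ is an integral lift of $\varphi^0$, then $\beta$ is the coboundary of the integral cochain $(\alpha+A_0-\delta\hat\varphi^0)/n$. Define
\begin{equation}\label{eqn:XiII}
\Gamma:=\sum_{2j+|I|=p} k_I\,\beta^j\,b_I,\qquad
\Xi_\bA(\varphi):=\frac1{n^2}\int(n\,\varphi^0\beta+A_0\,\alpha)\,\Gamma.
\end{equation}
In both cases $\Xi_\bA$ is a sum over $d$-simplices of terms in $\R/\Z$, each depending only on the restrictions of $\varphi$ and $\bA$ to the simplex. Moreover $\Xi_0=S_\omega$.

Regard $\e(\Xi_\bA)$ as a multiplication operator in the basis $|\varphi\rangle$, and set
\[
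\Omega:=\bigotimes_v(|+\rangle\otimes\xi_v),\qquad V_\bA:=U_\bA\,\e(\Xi_\bA),\qquad\Psi_\bA:=V_\bA\Omega.
\]
Then $\Psi_0=U\psi_\omega$, and every $R_v(g)$ fixes $\Omega$.

\subsection{Locality and gauge transformations}

\begin{lemma}\label{lem:local}
Let $O$ be an operator and let $Z=\supp O\cup\supp(\bA'-\bA)$. Then $V_{\bA'}OV_\bA^*$ and $V_{\bA'}^*OV_\bA$ are supported near $Z$. They do not change if a background which vanishes near $Z$ is added to both $\bA$ and $\bA'$.
\end{lemma}

\begin{proof}
Multiply out one layer at a time, treating the commuting factors of $\e(\Xi_\bA)$ as one layer. A gate cancels against its inverse if it is the same for both backgrounds and does not meet the support obtained so far. The remaining gates lie near $Z$, and they depend only on the backgrounds near $Z$.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $\lambda\in C^0(M;\Z)$. For $i\geq1$,
\[
R_i(\lambda)V_\bA R_i(\lambda)^*=V_{\bA+(\delta\lambda)^{(i)}}.
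\]
If $A_1,\ldots,A_p$ are closed on all simplices which meet $\supp\lambda$, then
\begin{equation}\label{eqn:cov}
R_0(\lambda)V_\bA R_0(\lambda)^*=V_{\bA+(\delta\lambda)^{(0)}}\,\Theta.
\end{equation}
Here $\Theta=1$ in case {\rm(I)}. In case {\rm(II)},
\begin{equation}\label{eqn:Theta}
\Theta=\e\Big(-\frac1{n^2}\int\lambda\,\delta A_0\,\Gamma\Big),
\end{equation}
with $\Gamma$ computed in the background $\bA+(\delta\lambda)^{(0)}$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Ucov} we only need to consider $\Xi_\bA$. Conjugation by $R_i(\lambda)$ replaces $\varphi^i$ by $\varphi^i-\lambda$. On $b_1,\ldots,b_p$, $\alpha$ and $\beta$, this has the same effect as adding $\delta\lambda$ to $A_i$. This proves the first formula.

Let $i=0$. The cochain $\Gamma$ is closed on the simplices which meet $\supp\lambda$. In case (I), the difference $\Xi_\bA(\varphi-\lambda g_0)-\Xi_{\bA+(\delta\lambda)^{(0)}}(\varphi)$ equals
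\[
-\frac1m\int(\lambda\,\delta\chi+\delta\lambda\,\chi)\,\Gamma=-\frac1m\int\delta(\lambda\chi\Gamma)=0.
\]
In case (II) it equals
\[
-\frac1{n^2}\int\big(\lambda\,\delta(\alpha+A_0)+\delta\lambda\,\alpha\big)\Gamma
=-\frac1{n^2}\int\big(\delta(\lambda\alpha\Gamma)+\lambda\,\delta A_0\,\Gamma\big),
\]
which gives \eqref{eqn:Theta}.
\end{proof}

\section{Non-negative density matrices}\label{sec:positive}

Throughout this section we assume:
\begin{equation}\label{eqn:P}
\text{all entries of $\rho_Y(\Psi_0)$ in the symmetry basis are non-negative.}
\end{equation}
Fix a smoothly embedded closed ball $N_0\subset Y$.

\subsection{A diagonal Gauss law}

Orthogonal non-negative vectors have disjoint supports. This elementary fact, which is also basic in \cite{H}, has the following consequence.

\begin{lemma}\label{lem:gauss}
Let $\lambda$ be supported in $N_0$ and let $0\leq i\leq p$. There is a diagonal unitary $D_i(\lambda)$, supported near $\supp\delta\lambda$, such that
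\[
R_i(\lambda)\Psi_0=D_i(\lambda)\Psi_0.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:cov}, $R_i(\lambda)\Psi_0=W\Psi_0$, where $W=V_{(\delta\lambda)^{(i)}}V_0^*$ is a unitary supported on a set $Z\subset Y$ of vertices near $\supp\delta\lambda$. Write $R_i(\lambda)=R_ZR'$, where $R_Z$ acts on $Z$ and $R'$ acts on $Y\setminus Z$. Then $R'\Psi_0=W'\Psi_0$ for the unitary $W'=R_Z^*W$ on $Z$.

Let $\Pi_\zeta$ be the spectral projection of $R'$ for the eigenvalue $\zeta$. It commutes with $W'$, so $W'\Pi_\zeta\Psi_0=\zeta\Pi_\zeta\Psi_0$. Let $\rho_\zeta$ be the unnormalized reduced density matrix of $\Pi_\zeta\Psi_0$ on $Z$. Its image lies in the $\zeta$-eigenspace of $W'$. Hence $\rho_\zeta\rho_{\zeta'}=0$ for $\zeta\neq\zeta'$.

For basis configurations $y,y'$ on $Z$ we have
\[
\rho_\zeta(y,y')=\sum_{z:\,R'(z)=\zeta}\rho_Y(\Psi_0)(yz,y'z)\geq0,
\]
where $z$ runs over basis configurations on $Y\setminus Z$. The $(y,y)$ entry of $\rho_\zeta\rho_{\zeta'}$ is therefore a vanishing sum of non-negative terms, and so $\rho_\zeta(y,y)\rho_{\zeta'}(y,y)=0$. Thus for each $y$ there is at most one $\zeta$ with $\rho_\zeta(y,y)>0$. Let $D'(y)$ be this $\zeta$, or $1$ if there is none. Then $R'\Psi_0=D'\Psi_0$, and we take $D_i(\lambda)=R_ZD'$.
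\end{proof}

\subsection{Diagonal branch cuts}

The operator $D_i(\lambda)$ need not be a product of local factors, so it cannot simply be truncated. We remove a part of it by an argument in the spirit of the cleaning lemmas of \cite{BT,BPT}.

\begin{lemma}\label{lem:cut}
Suppose that $\delta\lambda=\sigma+\sigma'$ and $D\Psi_\bA=\Psi_{\bA+(\delta\lambda)^{(i)}}$, where $D$ is a diagonal unitary supported near $\supp\delta\lambda$. Then there is an operator $T$ such that
\[
T\Psi_\bA=\Psi_{\bA+\sigma^{(i)}},\qquad\|T\|\leq1.
\]
It is supported near $\supp\sigma$, and it is diagonal at every vertex which is not near both $\supp\sigma$ and $\supp\sigma'$.
\end{lemma}

\begin{proof}
Write $V=V_\bA$, $V'=V_{\bA+\sigma^{(i)}}$ and $W=V'V_{\bA+(\delta\lambda)^{(i)}}^*$. The unitary $K=WD$ satisfies $KV\Omega=V'\Omega$. By Lemma \ref{lem:local} there is $s\leq Cr$ with the following properties. Conjugation by $V$ or $V^*$ enlarges supports by at most $s$. The operators $V^*V'$, $W$ and $D$ are supported within distance $s$ of $\supp\sigma$, of $\supp\sigma'$ and of their union, respectively.

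Let $S$ be the set of vertices at distance more than $4s$ from $\supp\sigma$, and let $\Omega_S$ be the factor of $\Omega$ on $S$. Define
\[
T:=V\big(\langle\Omega_S|V^*KV|\Omega_S\rangle\otimes1_S\big)V^*.
\]
Then $\|T\|\leq1$. The vector $V^*KV\Omega=V^*V'\Omega$ has $\Omega_S$ as a tensor factor, so $TV\Omega=V'\Omega$. The support of $T$ lies within $5s$ of $\supp\sigma$, and also within $3s$ of $\supp\sigma\cup\supp\sigma'$.

Let $v$ be a vertex in this support at distance more than $3s$ from $\supp\sigma'$. Then $v$ is within $3s$ of $\supp\sigma$. A diagonal operator $O$ at $v$ commutes with $K$, and $V^*OV$ acts trivially on $S$. Hence $O$ commutes with $T$.
\end{proof}

\subsection{Threading fluxes}

\begin{proposition}\label{prop:thread}
There are a smoothly embedded submanifold $N\cong B^{d-p}\times\T^p$ of $N_0$ and a background $\bA=(0,A_1,\ldots,A_p)$ with the following properties. The cochains $A_i$ are closed near $N$, and their classes form a basis of $H^1(N;\Z)$. For all $i$ and all $\lambda$ supported in $N$,
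\begin{equation}\label{eqn:gaussA}
R_i(\lambda)\Psi_\bA=D_i(\lambda)\Psi_\bA.
\end{equation}
\end{proposition}

\begin{proof}
For $h=0,\ldots,p$ we construct $N_h\cong B^{d-h}\times\T^h$ and $\bA_h=(0,A_1,\ldots,A_h,0,\ldots,0)$ with the corresponding properties. The case $h=0$ is Lemma \ref{lem:gauss}.

Suppose $h<p$, so that $d-h\geq2$. Let $X\subset B^{d-h}$ be the concentric ball of radius $1/2$. Divide $\partial X$ into two hemispheres with common equator $E$. Let $\lambda$ be the indicator function of $X\times\T^h$. Write $\delta\lambda=\sigma+\sigma'$ by assigning each edge of $\supp\delta\lambda$ to the half of $X$ over which its inner endpoint lies. Then $\sigma$ is closed except near $E\times\T^h$. Set $A_{h+1}=\sigma$.

Choose an embedded circle in the interior of $B^{d-h}$ which misses $E$ and crosses each hemisphere once, transversally. Let $N_{h+1}$ be the product of $\T^h$ with a thin closed tubular neighborhood of this circle. The cochain $A_{h+1}$ has period $\pm1$ on the new circle and period zero on the circles of $\T^h$. The earlier $A_i$ have period zero on the new circle, which is contractible in $N_h$. So $A_1,\ldots,A_{h+1}$ give a basis of $H^1(N_{h+1};\Z)$.

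By induction and Lemma \ref{lem:cov}, $D_{h+1}(\lambda)\Psi_{\bA_h}=\Psi_{\bA_h+(\delta\lambda)^{(h+1)}}$. Lemma \ref{lem:cut} gives $\Psi_{\bA_{h+1}}=T\Psi_{\bA_h}$, where $T$ is diagonal except near $E\times\T^h$. If $\mu$ is supported in $N_{h+1}$, then $D_i(\mu)^*R_i(\mu)$ is diagonal and is supported near $N_{h+1}$. It commutes with $T$ and fixes $\Psi_{\bA_h}$. Hence it fixes $\Psi_{\bA_{h+1}}$.
\end{proof}

\section{Obstructions to non-negativity}\label{sec:obstruction}

We continue to assume \eqref{eqn:P} and derive a contradiction in each case. Fix $N$ and $A_1,\ldots,A_p$ as in Proposition \ref{prop:thread}. From now on only $A_0$ varies. We write $V[A_0]$ and $\Psi[A_0]$ for $V_\bA$ and $\Psi_\bA$, and we drop the index from $R_0$ and $D_0$. For $\lambda$ supported in $N$, Lemma \ref{lem:cov} and \eqref{eqn:gaussA} give
\begin{equation}\label{eqn:basic}
D(\lambda)\Psi[0]=R(\lambda)\Psi[0]=\Psi[\delta\lambda].
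\end{equation}

\subsection{Case of a torus}

In case (I) we have $N=[-1,1]\times\T^{d-1}$. What remains is essentially the selection rule for one-dimensional string order (cf.\ \cite{PT,EKLH}).

\begin{proposition}\label{prop:caseI}
Condition \eqref{eqn:P} fails in case {\rm(I)}.
\end{proposition}

\begin{proof}
Let $\lambda$ be the indicator function of $[-\frac12,\frac12]\times\T^{d-1}$. Write $\delta\lambda=\sigma+\sigma'$ according to the two boundary components. No vertex is near both supports. By \eqref{eqn:basic} and Lemma \ref{lem:cut}, $\Psi[\sigma]=T\Psi[0]$ with $T$ diagonal.

Let $Q$ be the global action of the generator dual to $c$. It commutes with $T$ and with every $U_\bA$, and it fixes $\Omega$. Conjugation by $Q$ replaces $\chi$ by $\chi-1$ in \eqref{eqn:XiI}. Therefore
\[
Q\Psi[0]=\Psi[0],\qquad Q\Psi[\sigma]=\e\Big(-\frac1m\int\sigma\,\Gamma\Big)\Psi[\sigma].
\]
The cocycle $\sigma$ is Poincar\'e dual to a fiber $\T^{d-1}$ of $N$, and on $N$ the cocycle $\Gamma$ is cohomologous to $\pm kA_1\cdots A_p$. So the second eigenvalue is $\e(\pm k/m)\neq1$. This contradicts $QT=TQ$.
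\end{proof}

\subsection{Case of a lens space}

In case (II) we have $N=B^2\times\T^{d-2}$. Let $\pi:N\to B^2$ be the projection. We identify a subset of $B^2$ with its inverse image under $\pi$.

Let $\gamma$ be an oriented polygonal path in the interior of $B^2$ from $\gamma^-$ to $\gamma^+$. After an arbitrarily small perturbation it is in general position with respect to the projected vertices. Define $\sigma_\gamma([v,w])$ as the intersection number of the segment $[\pi(v),\pi(w)]$ with $\gamma$ if $v,w\in N$, and as zero otherwise. Then
\[
\delta\sigma_\gamma=z_{\gamma^+}-z_{\gamma^-},
\]
where $z_x$ is a $2$-cocycle supported near $\pi^{-1}(x)$ and Poincar\'e dual to this fiber, all fibers being oriented alike. If $\gamma$ is closed, then $\sigma_\gamma=\delta\lambda$, where $\lambda$ is, up to sign, the winding number of $\gamma$. This $\lambda$ is supported in $N$.

Since $\beta$ is exact and $b_i$ is cohomologous to $-A_i$ on $N$, we have $\int z_x\Gamma\equiv\pm k\pmod{n^2}$, with a sign independent of $x$, $\varphi$ and $A_0$. So \eqref{eqn:cov} has the following special case. If $\delta A_0=z_x-z_y$, and $\lambda$ is supported in $N$ and is constant near $x$ and near $y$, then
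\begin{equation}\label{eqn:kappa}
R(\lambda)V[A_0]R(\lambda)^*=\e\big(\kappa(\lambda(x)-\lambda(y))\big)\,V[A_0+\delta\lambda],
\end{equation}
where $\kappa=\pm k/n^2$ is a fixed number.

Choose two segments $\gamma_1,\gamma_2$ which cross transversally at their midpoints, and a third segment $\gamma_0$ disjoint from both. Put $\sigma_j=\sigma_{\gamma_j}$. Complete $\gamma_j$ to the boundary of a triangle, and apply \eqref{eqn:basic} and Lemma \ref{lem:cut}. We obtain operators $T_j$ with
\[
T_j\Psi[0]=\Psi[\sigma_j],\qquad\|T_j\|\leq1,
\]
which are supported near $\gamma_j$ and are diagonal except near $\gamma_j^\pm$.

Let $\mu$ be equal to $1$ near $\gamma_j^+$ and to $0$ near $\gamma_j^-$. For $q\in\Z_n$ define
\[
T_j^q:=\frac1n\sum_{s\in\Z_n}\e(-qs/n)\,R(\mu)^sT_jR(\mu)^{-s},\qquad
t_j^q:=\langle\Psi[\sigma_j],T_j^q\Psi[0]\rangle.
\]
The operator $T_j^q$ does not depend on the choice of $\mu$. It has norm at most $1$, and it has the same properties of support and diagonality as $T_j$. Moreover
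\begin{equation}\label{eqn:charge}
R(\mu)T_j^qR(\mu)^*=\e(q/n)T_j^q,\qquad\sum_qt_j^q=1.
\end{equation}
The next lemma shows that both crossing strings can be given the same charge $q$.

\begin{lemma}\label{lem:same}
There is $q\in\Z_n$ such that $T_j^q\Psi[0]=\Psi[\sigma_j]$ for $j=1$ and $j=2$.
\end{lemma}

\begin{proof}
Fix $j\in\{1,2\}$. Choose disjoint paths $\eta_+$ from $\gamma_0^+$ to $\gamma_j^+$ and $\eta_-$ from $\gamma_j^-$ to $\gamma_0^-$. Put $\tau=\sigma_{\eta_+}+\sigma_{\eta_-}$. Then $\sigma_0+\tau-\sigma_j=\delta\lambda$ with $\lambda$ supported in $N$. For $q,q'\in\Z_n$ consider
\[
F:=(T_0^{q})^*\,V[\sigma_0]\,R(\lambda)\,V[\sigma_j]^*\,T_j^{q'}.
\]

Step 1. We compute the expectation of $F$. By Lemma \ref{lem:local}, the operators $V[\sigma_0]^*T_0^qV[0]$ and $V[\sigma_j]^*T_j^{q'}V[0]$ are supported near $\gamma_0$ and near $\gamma_j$, so their supports are disjoint. The vector $\Omega$ is a product vector, and each factor of $R(\lambda)$ fixes it. Hence
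\begin{equation}\label{eqn:factor}
\langle\Psi[0],F\Psi[0]\rangle=\overline{t_0^q}\;t_j^{q'}.
\end{equation}

Step 2. We show that this expectation vanishes for $q\neq q'$. By \eqref{eqn:cov},
\[
V[\sigma_0]R(\lambda)V[\sigma_j]^*=K\,R(\lambda),\qquad K:=V[\sigma_0]\,\Theta^*\,V[\sigma_0+\tau]^*.
\]
By \eqref{eqn:Theta}, $\Theta$ is a function of $\delta\varphi$ near $\gamma_j^\pm$. So $K$ is supported near $\eta_+\cup\eta_-$, and $F$ is diagonal except near $\eta_+\cup\eta_-$.

Let $\mu$ be the indicator function of a closed neighborhood of $\eta_+$ which lies in the interior of $B^2$ and is disjoint from $\eta_-$. Then $R(\mu)$ commutes with $\Theta$. Since $\delta(\sigma_0+\tau)=\delta\sigma_j$, formula \eqref{eqn:kappa} gives the same factor $\e(\kappa)$ for $V[\sigma_0]$ and for $V[\sigma_0+\tau]$. Therefore
\[
R(\mu)KR(\mu)^*=V[\sigma_0+\delta\mu]\,\Theta^*\,V[\sigma_0+\tau+\delta\mu]^*=K.
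\]
The last equality is Lemma \ref{lem:local}, as $\delta\mu$ vanishes near $\eta_+\cup\eta_-$. Together with \eqref{eqn:charge} this gives $R(\mu)FR(\mu)^*=\e((q'-q)/n)F$. The diagonal operator $D(\mu)$ is supported near $\supp\delta\mu$, so it commutes with $F$. Since $D(\mu)^*R(\mu)$ fixes $\Psi[0]$, the expectation \eqref{eqn:factor} is zero for $q\neq q'$.

Now choose $q$ with $t_0^q\neq0$. For $j=1,2$ we get $t_j^{q'}=0$ whenever $q'\neq q$, and hence $t_j^q=1$. Since $\|T_j^q\|\leq1$, this forces $T_j^q\Psi[0]=\Psi[\sigma_j]$.
\end{proof}

\begin{proposition}\label{prop:caseII}
Condition \eqref{eqn:P} fails in case {\rm(II)}.
\end{proposition}

\begin{proof}
Let $q$ be given by Lemma \ref{lem:same} and put $\vartheta=\kappa-q/n$. Let $\epsilon=\gamma_1\cdot\gamma_2=\pm1$ be the intersection number.

Complete $\gamma_2$ to a simple closed path by an arc $\eta$ which is disjoint from $\gamma_1$, in such a way that $\gamma_1^+$ is enclosed and $\gamma_1^-$ is not. Then $\sigma_2+\sigma_\eta=\delta\lambda$, where $\lambda=\epsilon$ near $\gamma_1^+$ and $\lambda=0$ near $\gamma_1^-$. Apply $R(\lambda)$ to the equation $T_1^q\Psi[0]=\Psi[\sigma_1]$. By \eqref{eqn:basic}, \eqref{eqn:kappa} and \eqref{eqn:charge},
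\[
T_1^q\,\Psi[\delta\lambda]=\e(\epsilon\vartheta)\,\Psi[\sigma_1+\delta\lambda].
\]
By Lemma \ref{lem:local}, the unitary
\[
V[\sigma_2]V[\delta\lambda]^*=V[\sigma_1+\sigma_2]V[\sigma_1+\delta\lambda]^*
\]
is supported near $\eta$, so it commutes with $T_1^q$. Applying it, we obtain
\[
T_1^qT_2^q\Psi[0]=T_1^q\Psi[\sigma_2]=\e(\epsilon\vartheta)\,\Psi[\sigma_1+\sigma_2].
\]
Interchanging the two segments reverses the intersection number. Thus
\[
T_2^qT_1^q\Psi[0]=\e(-\epsilon\vartheta)\,\Psi[\sigma_1+\sigma_2].
\]

The supports of $T_1^q$ and $T_2^q$ meet only near the crossing point, where both operators are diagonal. So they commute, and $2\vartheta\in\Z$. Recall that $n\vartheta\equiv\pm k/n\pmod\Z$. If $n$ is even, then $n\vartheta\in\Z$ and $n\mid k$. If $n$ is odd, then $n\mid2k$, and again $n\mid k$. This contradicts the definition of case (II).
\end{proof}

This completes the proof of Theorem \ref{thm:main2}. Since
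\[
H^{d+1}(G;\R/\Z)=\operatorname{Hom}(H_{d+1}(G;\Z),\R/\Z),
\]
Theorem \ref{thm:main1} now follows from Theorem \ref{thm:homology}.

\subsection{Estimate of the circuit depth}

\begin{proof}[Proof of Corollary \ref{cor:depth}]
Rescale the lattice to the unit torus. A circuit of depth $t$ then has range at most $t\sqrt d/L$, and the mesh is at most $\sqrt d/L$. If $[\omega]\neq0$ and $L$ is large, Theorem \ref{thm:main1} gives $t>r_0L/\sqrt d$.

For the upper bound, recall that $S_\omega$ is unchanged when a constant is added to $\varphi$ (see \cite{CGLW}). Fix a vertex $o$, and give each vertex an ancilla $\C[G]$ with the trivial action. Along a spanning tree of depth $O(L)$, symmetric gates can write $\varphi_v-\varphi_o$ into the ancilla at $v$. Cancel the phase $\e(S_\omega)$ by gates on the ancillas, and then undo the first step. The result is the product vector $\Omega$, which belongs to a symmetry basis. If $[\omega]=0$, the proof of Lemma \ref{lem:change} writes $\e(S_\omega)$ itself as a symmetric circuit of bounded depth.
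\end{proof}

\appendix

\section{A property of the homology of finite abelian groups}

\begin{theorem}\label{thm:homology}
For $1\leq d\leq3$ and any finite abelian group $G$, the classes \eqref{eqn:classes} generate $H_{d+1}(G;\Z)$.
\end{theorem}

\begin{proof}
Write $G=C_1\times\cdots\times C_s$, where $C_i$ is cyclic of order $n_i$ and $n_1\mid n_2\mid\cdots\mid n_s$.

We first show that for $i<j$ the classes $\ell(g)$ generate $H_3(C_i\times C_j;\Z)$. By duality, it suffices to show that a class in $H^4(C_i\times C_j;\Z)$ is zero if it vanishes on all cyclic subgroups. By the K\"unneth formula this group is
\[
\Z_{n_i}u^2\oplus\Z_{n_i}uv\oplus\Z_{n_j}v^2,
\]
where $u$ and $v$ are the standard generators of $H^2(C_i;\Z)$ and $H^2(C_j;\Z)$. The two factors detect the coefficients of $u^2$ and $v^2$. On the diagonal subgroup $\Z_{n_j}$, the class $uv$ restricts to $n_j/n_i$ times a generator of $H^4$. This element has order $n_i$, so the remaining coefficient is also detected.

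The homology of $G$ is computed by the tensor product of the periodic complexes of the $C_i$. Denote the generators in degrees $1,2,3,4$ by $x_i,y_i,w_i,f_i$, so that
\[
\partial x_i=\partial w_i=0,\qquad\partial y_i=n_ix_i,\qquad\partial f_i=n_iw_i.
\]
Give weight $h$ to the generators of degrees $2h-1$ and $2h$. The differential preserves the weight in each factor, so the cycles can be listed separately for each tuple of weights.

In degree $2$ the cycles are generated by the $x_ix_j$. In degree $3$ they are generated by the $x_ix_jx_l$, the $w_i$, and
\[
z_{ij}=x_iy_j+\frac{n_j}{n_i}\,y_ix_j\qquad(i<j).
\]
The classes of $w_i$ and $z_{ij}$ are sums of multiples of classes $\ell(g)$, by the first part of the proof.

In degree $4$, no non-zero multiple of $f_i$ or of $y_iy_j$ is a cycle. The monomials $x_ix_jx_lx_h$ and $w_ix_j$ are cycles of the required form. The remaining cycles are combinations of $y_ix_jx_l$, $x_iy_jx_l$ and $x_ix_jy_l$ with $i<j<l$. Such a cycle is determined by its last two coefficients, because $\partial(y_ix_jx_l)\neq0$. It is therefore an integral combination of the cross products $z_{ij}\times x_l$ and $z_{il}\times x_j$. Cross products of classes from different factors are Pontryagin products, so these classes also lie in the span of \eqref{eqn:classes}.
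\end{proof}

\end{document}
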